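# FINITE GROUPS OF CONFIGURATIONS OF SKEW $n$-PLANES AND REFLECTION GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We determine, for every $n$, all the finite groups of projectivities attached to configurations of pairwise skew $n$-planes in complex ${\bf P}^{2n+1}$. In particular, the cyclicity conjecture of Favacchio and Kettinger holds exactly when $n$ is even. For $n\ge2$, indecomposable configurations with finite group exist only if $n+1=2^\nu$, and then there are $4\nu+7$ of them.

## 0. Introduction.

In [CFFHMSS], Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond attached a subgroup of $PGL_2$ to any finite set of at least three skew lines in ${\bf P}^3$. It is obtained by composing the projections of one line onto a second one from a third. Its finite orbits produce sets of points whose general projection is a complete intersection, the so-called geproci sets. This raised the question of which finite groups appear. Over the complex numbers one finds cyclic groups and the groups $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$, but no dihedral groups (see the survey [F] and the references there).

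The same construction applies to skew $n$-planes in ${\bf P}^{2n+1}$, and gives a subgroup of $PGL_{n+1}$. Its study was begun by Ganger in [G] and continued by Favacchio and Kettinger, who were led to the following (Conjecture 3.19 in [F-K]):

**Conjecture 0.1:** If $n>1$ and the group of a configuration of skew $n$-planes in complex ${\bf P}^{2n+1}$ is finite, then it is cyclic.

Here we give the complete list of finite groups for each $n$, together with the structure of the corresponding configurations (see Theorem 3.1). The conjecture turns out to be true for all even $n$ and false for all odd $n\ge3$. Some counterexamples are just sums of copies of one configuration of lines. Others have groups that do not exist for lines: all the alternating groups $\mathfrak A_r$ with $r\ge6$ appear, as do the rotation groups of the cubes of dimension at least four, of the 24-cell and of the 600-cell. For $n\ge2$ the list depends only on the largest power of two dividing $n+1$.

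The proof translates the problem into Euclidean geometry. A finite group preserves a Hermitian form, and this forces the matrices of the planes to satisfy the Hurwitz–Radon equations. The planes then become points of a real Euclidean space, as in the theory of isoclinic subspaces of Wong and Wolf ([Wg], [Wf]). The main point is that the group of the configuration is the image, under a spin representation, of the rotation subgroup of the group generated by the reflections along the differences of these points. From dimension five on, only the regular simplex and the centered cross-polytope, with its subsets, make this reflection group finite.

Section 1 contains the definitions and the examples. In section 2 we make the translation just described and solve the Euclidean problem. The classification is assembled in section 3. In section 4 we count the indecomposable configurations and describe the finite orbits of arbitrary configurations. There we also answer the question on positive characteristic raised in Problem 8.5 of [F].

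## 1. Preliminaries.

The ground field is ${\bf C}$, except in Proposition 4.3. We write $m=n+1$ and ${\bf P}^{2n+1}={\bf P}(V)$, and we identify an $n$-plane with the corresponding $m$-dimensional subspace of $V$.

A *configuration* is a finite set ${\cal L}$ of at least three pairwise disjoint $n$-planes. For distinct $L,L',L''\in{\cal L}$, projection from $L''$ gives a projectivity $L\to L'$, namely $p\mapsto\langle p,L''\rangle\cap L'$. We call it a *perspectivity*. The compositions of perspectivities that start and end at a fixed plane form a subgroup of $PGL_m$. Up to conjugation it does not depend on the plane. This is the *group* of ${\cal L}$, denoted by $G$.

We say that ${\cal L}$ is *decomposable* if $V=V_1\oplus V_2$, with both summands nonzero, and $L=(L\cap V_1)\oplus(L\cap V_2)$ for every $L\in{\cal L}$.

**Notation:** The class of an invertible matrix $M$ modulo scalars is $[M]$. For a nonzero $u\in{\bf R}^k$, the orthogonal reflection sending $u$ to $-u$ is $s_u$. If $W$ is a group generated by reflections, $W^+$ is its subgroup of rotations. We put $d_k=2^{\lfloor (k-1)/2\rfloor}$.

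**Remark 1.1:** The group has a description by matrices, valid over any field, which is standard in the subject (see [F], [F-K]). Using three of the planes we can write $V=E\oplus E$ so that ${\cal L}$ consists of $L_\infty=0\oplus E$ and the graphs
$$L_M=\{(e,Me)\ |\ e\in E\},\qquad M\in{\cal M}.$$
Here ${\cal M}\subset{\rm End}(E)$ contains $0$ and $I$, and differences of distinct elements of ${\cal M}$ are invertible. We call this a *normal form*.

Identify each $L_M$ with $E$ by the first coordinate, and $L_\infty$ by the second one. Up to inversion, the perspectivities are:

- from $L_M$ to $L_{M'}$ with center $L_\infty$, the identity;
- from $L_M$ to $L_\infty$ with center $L_{M'}$, the class $[M-M']$;
- from $L_M$ to $L_{M'}$ with center $L_{M''}$, the class $[(M'-M'')^{-1}(M-M'')]$.

Since $I-0=I$, all our identifications are compositions of perspectivities. Hence *$G$ is the subgroup of $PGL(E)$ generated by the classes $[M-M']$*.

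A decomposition of $V$ compatible with $L_0,L_I,L_\infty$ has the form $V_i=E_i\oplus E_i$. So ${\cal L}$ is decomposable if and only if $E$ is the direct sum of two nonzero subspaces invariant under ${\cal M}$.

**Definition:** A *Clifford system* of rank $k\ge1$ consists of two $m$-dimensional Hermitian spaces $E,E'$ and an ${\bf R}$-linear map $c:{\bf R}^k\to{\rm Hom}(E,E')$ such that $c(x)^*c(x)=|x|^2I$ for all $x$.

Take an orthonormal basis $e_1,\ldots,e_k$ and identify $E'$ with $E$ so that $c(e_1)=I$. The condition then says that the operators $J_i=c(e_i)$, for $i=2,\ldots,k$, are unitary, anticommute and have square $-I$. Thus $E$ is a module over the complex Clifford algebra with $k-1$ generators. Conversely, any such module comes from a Clifford system, because the $J_i$ generate a finite group and can therefore be made unitary.

We recall from Chapter I of [L-M] that this algebra is semisimple and that its irreducible modules have dimension $d_k$. For odd $k$ there is only one of them. For even $k$ there are two, and $J_2\cdots J_k$ acts on them by opposite nonzero scalars. When $k$ is even, we call $c$ *pure* if $J_2\cdots J_k$ is a scalar, and *mixed* otherwise. (Formula (2.2) below shows that this does not depend on the basis.) It follows that:

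(\*) A Clifford system of rank $k$ exists if and only if $d_k$ divides $m$. For even $k$ it can then be chosen pure, and it can be chosen mixed if and only if $m>d_k$.

**Example 1.2:** Let $c$ be a Clifford system of rank $k$, and let $\Omega\subset{\bf R}^k$ be a finite set whose affine span is ${\bf R}^k$. The subspace $0\oplus E'$ and the graphs of the maps $c(x)$, $x\in\Omega$, form a configuration in ${\bf P}(E\oplus E')$. We denote it by ${\cal L}(\Omega,c)$.

Translating or dilating $\Omega$ changes the configuration by a projectivity. So we can always assume $0,e_1\in\Omega$, and then ${\cal M}=c(\Omega)$ is a normal form. We attach to $\Omega$ the group
$$W(\Omega)=\langle\, s_{x-y}\ |\ x,y\in\Omega,\ x\ne y\,\rangle\subset O(k).$$

**Remark 1.3:** The group $W(\Omega)$ acts irreducibly. Indeed, if $R\subset{\bf R}^k$ is an invariant subspace, each difference $x-y$ lies in $R$ or in $R^\perp$. Among the three differences of any three points, two lie in the same subspace, and hence so does the third. Therefore all differences lie in the same subspace, which must be ${\bf R}^k$.

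So, when $W(\Omega)$ is finite, it appears in the list of irreducible finite reflection groups (see Chapter 2 of [H]). In rank two these are the dihedral groups $I_2(r)$ with $r\ge3$. In higher rank they are of type $A_k$, $B_k$, $D_k$ $(k\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$.

**Example 1.4:** The following sets have a finite group $W(\Omega)$.

(a) The vertices of a regular $r$-gon. The directions of its chords differ by multiples of $\pi/r$, and the type is $I_2(r)$.

(b) The vertices of a regular simplex in ${\bf R}^k$. The type is $A_k$, and $W^+=\mathfrak A_{k+1}$.

(c) Any subset of $\{0,\pm e_1,\ldots,\pm e_k\}$ whose affine span is ${\bf R}^k$. This means that it meets every pair $\{\pm e_i\}$, and contains either $0$ or a whole pair. Its differences include a multiple of some $e_i$, and one of $\pm e_i\pm e_j$ for each $i\ne j$. So the type is $B_k$. We call such a set, or any set similar to it, a *cross*.

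(d) The set $\{0,e_1,e_2,e_3,e_4,h\}$, where $h=\frac12(e_1+e_2+e_3+e_4)$. Its differences are roots of $F_4$, and they include the simple roots $e_2-e_3$, $e_3-e_4$, $e_4$, $e_1-h$. So the type is $F_4$.

(e) Consider the 120 unit roots of $H_4$, which are the vertices of the 600-cell (see [C]). If two roots make an angle of $36^\circ$ or $60^\circ$, their difference is proportional to a root of the dihedral system that they generate. The twelve roots at $36^\circ$ from a root $v$ are the vertices of a regular icosahedron. Two of them that are not opposite in it make an angle of $36^\circ$ or $60^\circ$.

Let $\Omega_3$ consist of one vertex of this icosahedron and its five neighbors, and let $\Omega_4=\Omega_3\cup\{v\}$. Their groups are contained in $W(H_4)$, are irreducible of ranks three and four, and have two mirrors at $36^\circ$. So their types are $H_3$ and $H_4$.

## 2. Some auxiliary results.

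We start by showing that Example 1.2 includes all the configurations we are interested in.

**Lemma 2.1.** *A configuration with finite group is projectively equivalent to some ${\cal L}(\Omega,c)$.*

*Proof:* Take a normal form. The preimage of $G$ in $SL(E)$ is finite, so it preserves a positive definite Hermitian form. By Remark 1.1, each difference $D$ of two elements of ${\cal M}$ is a complex multiple of a unitary operator. Hence $D^*D$ is a real scalar. Since $0\in{\cal M}$, for all $M,N\in{\cal M}$ the operator
$$M^*N+N^*M=M^*M+N^*N-(M-N)^*(M-N)$$
is a real scalar too.

By bilinearity the same holds for all $M,N$ in the real linear span $R$ of ${\cal M}$. The formula $M^*N+N^*M=2\langle M,N\rangle I$ thus defines a positive definite scalar product on $R$. We take ${\bf R}^k=R$, the inclusion of $R$ in ${\rm End}(E)$ as $c$, and $\Omega={\cal M}$. $\square$

For the rest of this section we fix a configuration ${\cal L}(\Omega,c)$ and write $W=W(\Omega)$. We assume that $0,e_1\in\Omega$ and $c(e_1)=I$.

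**Lemma 2.2.** *There is a homomorphism $\rho:SO(k)\to PGL(E)$ such that*
$$\rho(s_us_v)=[c(u)^{-1}c(v)]\tag{2.1}$$
*for all nonzero $u,v$. Moreover $G=\rho(W^+)$.*

*Proof:* Define an operator on $E\oplus E'$ by
$$\gamma(x)(e,e')=(c(x)^*e',\,c(x)e).$$
Its square is $|x|^2I$, so $\gamma$ extends to a representation of the Clifford algebra of ${\bf R}^k$. The group ${\rm Spin}(k)$ consists of the products of an even number of unit vectors. It maps onto $SO(k)$, with kernel $\pm1$, by $uv\mapsto s_us_v$. It preserves both $E$ and $E'$, and $uv$ acts on $E$ as $c(u)^*c(v)=c(u)^{-1}c(v)$. Passing to classes modulo scalars, we get $\rho$.

By Remark 1.1, $G$ is generated by the classes $[c(x-y)]=\rho(s_{e_1}s_{x-y})$, with $x\ne y$ in $\Omega$. Since $e_1$ is itself a difference of points of $\Omega$, the rotations $s_{e_1}s_{x-y}$ generate $W^+$. $\square$

For even $k$ we have $-1=s_{e_1}\cdots s_{e_k}$, so (2.1) gives
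$$\rho(-1)=[J_2\cdots J_k].\tag{2.2}$$
Hence $c$ is pure precisely when $-1\in\ker\rho$. Apart from two cases, the kernel contains nothing else.

**Lemma 2.3.** *If $k$ is odd or $c$ is mixed, then $\rho$ is injective. If $c$ is pure and $k\ge6$, then $\ker\rho=\{\pm1\}$.*

*Proof:* The case $k=1$ is trivial. For $k=2$, the rotation of angle $2\theta$ is sent, up to orientation, to $[\cos\theta\, I+\sin\theta\, J_2]$. So $\rho$ is injective when $J_2$ is not a scalar. Assume from now on that $k\ge3$.

Take $r\in\ker\rho$, and let $g$ be the operator on $E\oplus E'$ defined by a lift of $r$ to ${\rm Spin}(k)$. It acts on $E$ by a scalar $\lambda$, and on $E'$ by some operator $B$. The identity $g\gamma(x)g^{-1}=\gamma(rx)$ gives $c(rx)=\lambda^{-1}Bc(x)$. Evaluating at $e_1$ we find $\lambda^{-1}B=c(re_1)$, so that
$$c(rx)=c(re_1)\,c(x)\quad\hbox{for all }x\in{\bf R}^k.\tag{2.3}$$
If $re_1=\pm e_1$, this shows that $r=\pm1$.

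Otherwise we can choose the basis so that $re_1=\alpha e_1+\beta e_2$ with $\beta\ne0$. Then (2.3) implies that left multiplication by $J_2$ preserves $R=c({\bf R}^k)$. It is an isometry of $R$ with square $-1$, and it preserves the plane spanned by $I$ and $J_2$. So $J_2J_3$ is a unit vector of $R$ orthogonal to $I,J_2,J_3$. Hence $k\ge4$, and we can take $J_4=J_2J_3$.

If $k\ge5$, the operator $J_5$ anticommutes with $J_2$ and $J_3$. It therefore commutes with $J_4$, which is absurd. So $k=4$ and $J_2J_3J_4=-I$, that is, $c$ is pure of rank four. In all the other cases $\ker\rho\subset\{\pm1\}$, and we conclude by (2.2). $\square$

In the pure case of rank two all the $c(x)$ are scalars, so $G$ is trivial for any $\Omega$. This is the only way for $G$ to be finite with $W$ infinite.

**Lemma 2.4.** *Assume that $c$ is not pure of rank two. Then $G$ is finite if and only if $W$ is finite.*

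*Proof:* By Lemmas 2.2 and 2.3, we only need to prove that $W$ is finite when $G$ is finite and $c$ is pure of rank four. Put $s=s_{e_1}$, so that $s\in W$ and $c(sx)=-c(x)^*$. The subgroup $H=W^+\cap\ker\rho$ has finite index in $W$, and hence so does $H\cap sHs$.

Take $r\in H\cap sHs$ and put $A=c(re_1)$. Formula (2.3) for $r$ gives
$$c(srsx)=-c(rsx)^*=-(A\,c(sx))^*=c(x)A^*.$$
In particular $c(srse_1)=A^*$. So formula (2.3) for $srs$ gives $c(srsx)=A^*c(x)$. Thus $A^*$ commutes with $J_2,J_3,J_4$. It is a real combination of norm one of $I,J_2,J_3,J_4$, so $A=\pm I$ and $r=\pm1$. Therefore $H\cap sHs$ is finite, and so is $W$. $\square$

It remains to find the sets $\Omega$ for which $W$ is finite. This condition is very restrictive, since every difference of two points of $\Omega$ must be proportional to a root of $W$.

**Proposition 2.5.** *Assume that $W$ is finite and $k\ge2$.*

*(i) If $W$ is of type $A$, $D$ or $E$, then $\Omega$ is a regular simplex. In particular, the types $D_k$ $(k\ge4)$, $E_6$, $E_7$ and $E_8$ do not occur.*

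*(ii) If $k\ge5$, then $\Omega$ is a regular simplex or a cross.*

*Proof:* In case (i), two nonproportional roots make an angle of $60^\circ$, $90^\circ$ or $120^\circ$. Hence any three noncollinear points of $\Omega$ form an equilateral triangle. No three points of $\Omega$ are collinear: joining them to a point of $\Omega$ off their line, we would find that they are mutually equidistant. So all the distances in $\Omega$ are equal, and $\Omega$ is a regular simplex.

For (ii), the only type left is $B_k$. In a suitable orthonormal basis, each difference of points of $\Omega$ is proportional to some $e_i$ or some $e_i\pm e_j$. In particular, two points of $\Omega$ differ in at most two coordinates. Recall that $0\in\Omega$, so each point has at most two nonzero coordinates.

We claim that there is a point $o\in{\bf R}^k$ from which each point of $\Omega$ differs in at most one coordinate. If $o=0$ does not work, we can assume that $\Omega$ contains $x=x_1e_1+x_2e_2$ with $x_1x_2\ne0$. Let $y\in\Omega$ have $y_j\ne0$ for some $j\ge3$. Comparing $y$ with $x$ and with $0$, we get
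$$y=x_1e_1+y_je_j\qquad\hbox{or}\qquad y=x_2e_2+y_je_j.$$
Every $j\ge3$ occurs for some $y$, because $\Omega$ spans ${\bf R}^k$. Two points of different forms and with different values of $j$ would differ in four coordinates. Since there are at least two values of $j$, all these points have the same form, say the first one.

Any other point of $\Omega$ is $z=z_1e_1+z_2e_2$. Comparing it with one of the points $y$, we find that $z_1=x_1$ or $z_2=0$. So the claim holds with $o=x_1e_1$.

Thus $\Omega$ lies on the $k$ coordinate axes through $o$. Each axis contains a point of $\Omega$ other than $o$, again because $\Omega$ spans. If $o+te_i$ and $o+t'e_j$ are two such points with $i\ne j$, their difference must be proportional to $e_i\pm e_j$, so $|t|=|t'|$. Hence all the points of $\Omega\setminus\{o\}$ are at the same distance from $o$, and $\Omega$ is a cross. $\square$

## 3. The main theorem.

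Putting together the above results we obtain the classification.

**Theorem 3.1.** *Let $n\ge1$ and $m=n+1$.*

*(a) A configuration of skew $n$-planes in ${\bf P}^{2n+1}$ has trivial group if and only if its planes belong to the ruling by $n$-planes of a Segre variety ${\bf P}^1\times{\bf P}^n$. It has a nontrivial finite group if and only if it is projectively equivalent to some ${\cal L}(\Omega,c)$, where $k\ge2$, the group $W(\Omega)$ is finite, and $c$ is mixed if $k=2$. For $k\ge5$, the group $W(\Omega)$ is finite exactly when $\Omega$ is a regular simplex or a cross.*

*(b) The finite groups of configurations of skew $n$-planes are, up to isomorphism, exactly the following:*

1. *for every $n$, the cyclic groups of order different from two;*
2. *for odd $n$, the groups $\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$;*
3. *for odd $n\ge3$, the groups $W^+(B_4)$, $W^+(F_4)$ and $W^+(H_4)$, of orders $192$, $576$ and $7200$;*
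4. *for each $k\ge5$ such that $d_k$ divides $m$:*
   - *the group $\mathfrak A_{k+1}$;*
   - *the group $W^+(B_k)$, of order $2^{k-1}k!$, if $k$ is odd or $m>d_k$;*
   - *the group $W^+(B_k)/\{\pm1\}$, if $k$ is even.*

*In particular, Conjecture 0.1 holds for a given $n>1$ if and only if $n$ is even.*

*Proof:* By Remark 1.1, $G$ is trivial if and only if all the matrices of a normal form are scalars. This means that $V={\bf C}^2\otimes E$ and that every plane has the form $t\otimes E$, which is the first assertion.

If $G$ is finite, the configuration is some ${\cal L}(\Omega,c)$ by Lemma 2.1. The set $c(\Omega)$ spans $c({\bf R}^k)$. So it consists of scalars exactly when $k=1$ or $c$ is pure of rank two. In all the other cases, Lemma 2.4 says that $G$ is finite if and only if $W=W(\Omega)$ is finite. The last assertion of (a) follows from Proposition 2.5 and Example 1.4.

To prove (b) we go through the possible ranks. By Example 1.4 and Proposition 2.5, the types of $W$ that occur are exactly $I_2(r)$, $A_k$, $B_k$, $F_4$, $H_3$ and $H_4$. Any $\Omega$ can be combined with any Clifford system of the same rank, and (\*) tells us which systems exist. The group is then $\rho(W^+)$ by Lemma 2.2, and we compute it with Lemma 2.3.

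If $k=2$, mixed systems exist for every $m\ge2$. The group is $W^+(I_2(r))$, which is cyclic of arbitrary order $r\ge3$. Together with the trivial group, this gives the first item.

If $k=3$, systems exist exactly when $m$ is even, and $\rho$ is injective. The types $A_3$, $B_3$ and $H_3$ give $\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$. This is the second item.

If $k=4$, mixed systems exist exactly when $m$ is even and $m\ge4$, and for them $\rho$ is injective. The type $A_4$ gives $\mathfrak A_5$ again. The types $B_4$, $F_4$ and $H_4$ give the third item.

If $k=4$ and $c$ is pure, then $m$ is even and $E$ is a sum of copies of a single two-dimensional module. So $G$ is isomorphic to a finite subgroup of $PGL_2({\bf C})$. Choose four affinely independent points of $\Omega$, including $0$ and $e_1$. They define a subconfiguration of rank three, whose group is a subgroup of $G$. By the case $k=3$, this subgroup contains $\mathfrak A_4$. Hence $G$ is neither cyclic nor dihedral, so it is one of the groups in the second item.

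Finally, if $k\ge5$, then $d_k$ divides $m$, and $W^+$ is $\mathfrak A_{k+1}$ or $W^+(B_k)$. The first group does not contain $-1$, so $\rho$ is always injective on it. The second one contains $-1$ exactly when $k$ is even. Its image is $W^+(B_k)/\{\pm1\}$ for pure systems, and $W^+(B_k)$ for all the others. By (\*), this is the fourth item. $\square$

## 4. Remarks and questions on configurations of skew planes.

For $n=1$ the theorem recovers the known list for lines. More generally, a configuration of rank $k\le4$ decomposes into configurations of points in ${\bf P}^1$ or of lines in ${\bf P}^3$, although its group may be a new one, as in the third item. The configurations that cannot be built from smaller ones can be counted.

**Corollary 4.1.** *Let $n\ge2$. There is an indecomposable configuration of skew $n$-planes with finite group if and only if $n+1=2^\nu$ for some $\nu$. In that case there are exactly $4\nu+7$ of them up to projective equivalence.*

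*Proof:* By Remark 1.1 and semisimplicity, ${\cal L}(\Omega,c)$ is indecomposable if and only if the Clifford module $E$ is irreducible, that is, $m=d_k$. Since $m\ge3$, this means that $m=2^\nu$ with $\nu\ge2$, and that $k$ is $2\nu+1$ or $2\nu+2$. In particular $k\ge5$, so $\Omega$ is a regular simplex or a cross. We fix $k$ and count the configurations.

An isometry of ${\bf R}^k$ can be absorbed in $c$. So in the first case we can use a fixed simplex, with $0$ and $e_1$ among its vertices and with $e_k$ parallel to the edge joining two other vertices. The configuration then depends only on the module $E$, which is unique for odd $k$. For even $k$, the two modules are exchanged by replacing $J_k$ with $-J_k$. This does not change the set $c(\Omega)$, because $s_{e_k}$ preserves $\Omega$. So the simplex gives one configuration.

For a cross $\Omega\subset\{0,\pm e_1,\ldots,\pm e_k\}$, consider on $V=E\oplus E'$ the operators
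$$\Gamma_0=I\oplus(-I),\qquad\Gamma_i=\gamma(e_i)\quad(i=1,\ldots,k),$$
with $\gamma$ as in the proof of Lemma 2.2. They are anticommuting involutions. As $\dim V=d_{k+2}$, they make $V$ an irreducible module over the Clifford algebra with $k+1$ generators.

The eigenspaces of $\Gamma_0$ are $E$ and $E'$, and those of $\Gamma_i$ are the graphs of $\pm c(e_i)$. So the configuration consists of both eigenspaces of $j$ of these involutions, and one eigenspace of each of the others. By Example 1.4(c), the possible values of $j$ are $1,\ldots,k+1$.

After reordering the involutions and changing their signs, the planes are the $+1$-eigenspaces of all of them and the $-1$-eigenspaces of the first $j$. The module $V$ is unique up to changing the sign of the first involution, and this change preserves the set of planes. So each $j$ gives one configuration, which has $k+1+j$ planes.

We have found $k+2$ configurations for each of the two values of $k$, hence $4\nu+7$ in all. It remains to see that they are inequivalent. The two simplices have the simple groups $\mathfrak A_{2\nu+2}$ and $\mathfrak A_{2\nu+3}$. The groups of the crosses have a nontrivial normal $2$-subgroup, and their order $2^{2\nu}k!$ determines $k$. The number of planes then determines $j$. $\square$

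For instance, there are fifteen such configurations of $3$-planes in ${\bf P}^7$. Their groups are $\mathfrak A_6$, $\mathfrak A_7$, and two groups of orders $1920$ and $11520$.

In the study of geproci sets, the relevant objects are the finite *collinearly complete* sets. These are the finite subsets $Z$ of the union of the planes that are stable under all the perspectivities. They may exist even when $G$ is infinite, for example when ${\cal M}$ consists of diagonal matrices. However, they always reduce to the configurations of Theorem 3.1 and to points on a line.

**Proposition 4.2.** *Let $Z$ be a nonempty finite collinearly complete set for an arbitrary configuration ${\cal L}$. Then there are linearly independent subspaces $V_1,\ldots,V_t\subset V$ such that $Z\subset{\bf P}(V_1)\cup\cdots\cup{\bf P}(V_t)$, and ${\cal L}$ cuts on each ${\bf P}(V_a)$ a configuration with finite group.*

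*Proof:* Take a normal form. With the identifications of Remark 1.1, $Z$ meets all the planes in the same finite $G$-invariant set $Z_0\subset{\bf P}(E)$. Write the span of $Z_0$ as a direct sum of nonzero subspaces $E_1\oplus\cdots\oplus E_t$, with $Z_0\subset\bigcup{\bf P}(E_a)$ and $t$ maximal.

Each $E_a$ is spanned by the points of $Z_0$ that it contains. So any other decomposition $\bigoplus E'_b$ of this kind satisfies $E_a=\bigoplus_b(E_a\cap E'_b)$. Hence the maximal decomposition is unique, and $G$ permutes its summands.

Take $M\in{\cal M}$ different from $0$ and $I$. Both $M$ and $M-I$ permute the summands. If $ME_a=E_b$ with $b\ne a$, then for a nonzero $e\in E_a$ the vector $Me-e$ lies in no summand, which is a contradiction. So each $E_a$ is invariant under ${\cal M}$. Therefore ${\cal L}$ cuts a configuration on $V_a=E_a\oplus E_a$, and its group is the image of $G$ in $PGL(E_a)$.

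Suppose that an element of this image fixes every point of $Z_0\cap{\bf P}(E_a)$. Then $E_a$ is the sum of its eigenspaces, and these contain all those points. By the maximality of $t$, the element is the identity. So the image acts faithfully on a finite set, and it is finite. $\square$

The use of a Hermitian form in Lemma 2.1 is essential, since many more groups appear in positive characteristic. Problem 8.5 of [F] asks for which $q$ the groups $PSL_2({\bf F}_q)$ and $PGL_2({\bf F}_q)$ come from skew lines, and whether there is a uniform construction. Examples for certain primes $q$ are mentioned there. The answer is that five lines are enough.

**Proposition 4.3.** *Let $K$ be an algebraically closed field of characteristic $p$, and let $q$ be a power of $p$. If $q\ge3$, both $PSL_2({\bf F}_q)$ and $PGL_2({\bf F}_q)$ are groups of configurations of five skew lines in ${\bf P}^3_K$. The group $PGL_2({\bf F}_2)=\mathfrak S_3$ is not the group of any configuration.*

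*Proof:* For $q\ge3$, choose $a\ne0,1$ with ${\bf F}_p(a)={\bf F}_q$, and choose $b\in{\bf F}_q^*$. Take ${\cal M}=\{0,I,M,N\}$, where
$$M=\begin{pmatrix}a&1\\0&a\end{pmatrix},\qquad N=\begin{pmatrix}a&0\\b&a\end{pmatrix}.$$
All the differences are invertible, and $\det(M-N)=b$. Let $H\subset PSL_2({\bf F}_q)$ be generated by the classes of $M$, $M-I$, $N$ and $N-I$. The first two are the translations of ${\bf P}^1$ by $1/a$ and $1/(a-1)$. The last two are nontrivial unipotent elements with a different fixed point. If $q=p$, they clearly generate $PSL_2({\bf F}_p)$.

For $q>p$ we use Dickson's theorem (see [D], or [Fb]). It says that a finite subgroup of $PGL_2(K)$ of order divisible by $p$ and with no fixed point on ${\bf P}^1$ is one of the following:

- a conjugate of $PSL_2({\bf F}_{q'})$ or $PGL_2({\bf F}_{q'})$, for a power $q'$ of $p$;
- a dihedral group of twice odd order, with $p=2$;
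- the group $\mathfrak A_5$, with $p=3$.

The ratio $a/(a-1)$ of our two translations is not in ${\bf F}_p$. So $p^2$ divides the order of $H$, which excludes the last two cases. In the first case, the translations in $H$ form a one-dimensional vector space over ${\bf F}_{q'}$. Hence $a/(a-1)\in{\bf F}_{q'}$, and so ${\bf F}_q\subset{\bf F}_{q'}$. Comparing orders, we get $H=PSL_2({\bf F}_q)$.

Now $G$ is generated by $H$ and $[M-N]$. So it is $PSL_2({\bf F}_q)$ if $b$ is a square in ${\bf F}_q$, and $PGL_2({\bf F}_q)$ otherwise. For $p=2$ these two groups coincide.

Finally, suppose that some configuration has group $\mathfrak S_3$. By Remark 1.1, and since $0,I\in{\cal M}$, the group is generated by the classes of the matrices $A=(M'-M'')^{-1}(M-M'')$, for distinct $M,M',M''\in{\cal M}$. The class of $A-I=(M'-M'')^{-1}(M-M')$ is also in $G$. If $A$ is not a scalar, then $[A]$ and $[A-I]$ are distinct, nontrivial and commute. So $[A]$ is never a transposition, and $G\subset\mathfrak A_3$, which is absurd. $\square$

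We end with a question that we have not settled. For lines, the general projection of a finite collinearly complete set with $a$ points on each line is cut out on the projected lines by a curve of degree $a$ (see [CFFHMSS]). For $n>1$, a set-theoretic result for cyclic groups is proved in [F-K]. One can ask whether, in general, the projection of such a set to ${\bf P}^{2n}$ is cut out on the projected planes by an $n$-dimensional variety of degree $a$. The fifteen configurations in ${\bf P}^7$ given by Corollary 4.1 are the first test cases that do not come from lines.
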